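# EXTREMAL LARGE DEVIATION RATES FOR RANDOM WALK OCCUPANCY PROBLEMS

Claude

*Autonomous unpublished manuscript*

Let a random walk on a graph with $n$ vertices drop a ball at each of its first $\lfloor\beta n\rfloor$ positions. We ask how likely it can be, over all graphs, that unusually few vertices are left empty or underfilled. For independent uniform balls the exponential rate was computed by Dupuis, Nuzman and Whiting. We prove that once $\beta$ exceeds a constant, their rate function is exactly the extremal rate over all graphs. The result applies to the joint lower tail of any fixed number of occupancy levels, away from the typical value, and it follows from a nonasymptotic bound for reversible Markov chains. A sequence of connected regular graphs attains the extremal rate if and only if its degrees tend to infinity. As applications we obtain the extremal exponents for overflow and for partial and multiple coupon collection, and the exact optimal constant, for all large $\beta$, in Benjamini's conjecture (proved by Dubroff and Kahn) that linear cover time is exponentially unlikely.

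## 1. Introduction

When $\lfloor\beta n\rfloor$ balls are thrown independently and uniformly into $n$ cells, the large deviations of the occupancy counts are well understood. Boucheron, Gamboa and Léonard [3] proved a large deviation principle for the occupancy measure. Dupuis, Nuzman and Whiting [8], extending work of Weiss on empty cells, solved the associated variational problem. Their rate function is a constrained relative entropy with respect to the Poisson distribution, and it gives explicit exponents for coupon collection and overflow.

The same questions arise when the cells are the vertices of a graph and the balls are placed by a random walk. The number of occupied cells is then the range of the walk, and the completion time of the coupon collector is the cover time. No formula can be expected for a general graph. The basic problem is an extremal one: can a well chosen graph fill its cells more efficiently than independent sampling does?

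For the mean cover time, Aldous [1] proved a lower bound of order $n\log n$, and Feige [11] obtained $(1-o(1))n\log n$. On the large deviation scale, Benjamini conjectured that for every $\beta$ there is $\varepsilon>0$ such that simple random walk covers a large simple graph in $\beta n$ steps with probability at most $e^{-\varepsilon n}$. This was proved for bounded degrees in [2], for trees in [15], and in general by Dubroff and Kahn [7]. They ask for the value of $\varepsilon$, and suggest that complete graphs may be roughly the worst case for large $\beta$. They also point out that a path does better than a complete graph when $\beta=1$.

We solve the extremal problem exactly for large $\beta$, and for the whole cumulative occupancy vector. Fix a level $I$, and consider any event that bounds from above the fractions of cells with at most $0,1,\dots,I$ balls, the last by at most $\theta<1$ times its Poisson value. For $\beta\ge\beta_0(I,\theta)$, the smallest exponential rate that graphs can give to this event equals the rate in [8]. This is an identity at each fixed $\beta$, with no error term in $\beta$. We also show that every sequence of connected regular graphs of diverging degree attains this rate, however slowly it mixes, and that no sequence of bounded degree does.

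The proof embeds the walk in a Poisson collection of loops, whose occupancy counts have a Gaussian representation [13]. Gaussian fields were brought to cover times by Ding, Lee and Peres [6]; see also [16]. To obtain the exact rate we must work with the discrete counts instead of local times. The resulting "covariance" is indefinite, so the field is complex valued.

We split this field according to the spectrum of the chain. Its slow modes are treated by a Brascamp–Lieb inequality. For the others we use a stochastic control representation of the kind developed in [4, 12], revealing the modes in order of size. This yields one control problem for each cell. In that problem the possible gain from dependence between the balls is proportional to a measure of local recurrence. So is the loss caused by wasted return visits, and for large $\beta$ the loss has the larger coefficient.

The results are stated in Section 2. The upper bound is proved in Section 3 and the lower bound in Section 4. Section 5 gives examples and discusses the hypotheses. Two analytic lemmas are proved in the Appendix.

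## 2. Main results

### 2.1. *Statement of the bounds.*

Let $X_1,X_2,\dots$ be a Markov chain on a set $V$ of $n$ cells. Its transition matrix $P$ is assumed reversible with respect to a strictly positive probability vector $\mu$. Let $\nu$ be the law of $X_1$, and set
$$\chi=\Big(\sum_v\nu_v^2/\mu_v\Big)^{1/2}.$$
Thus $\chi=1$ for a stationary chain. Graphs will always be simple and connected. For simple random walk on a graph, $\chi\le n$ for every initial vertex.

Put $r=\lfloor\beta n\rfloor$ and $N_v=\#\{j\le r:X_j=v\}$. Fix an integer $I\ge0$. The *cumulative occupancy vector* $\Psi=(\Psi_0,\dots,\Psi_I)$ is given by $\Psi_j=n^{-1}\#\{v:N_v\le j\}$. Inequalities between vectors are componentwise.

Let $\mathcal P(\beta)$ be the Poisson law, with $\mathcal P_i(\beta)=e^{-\beta}\beta^i/i!$, and let $H_j(\beta)=\sum_{i\le j}\mathcal P_i(\beta)$. For $\beta>I+1$ and $\xi\in[0,\infty)^{I+1}$ define
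$$J(\beta,\xi)=\min\Big\{D(\pi\|\mathcal P(\beta)):\ \sum_ii\pi_i=\beta,\ \ \sum_{i\le j}\pi_i\le\xi_j\text{ for }0\le j\le I\Big\}.\tag{2.1}$$
Here $D$ is relative entropy and $\pi$ ranges over laws on the nonnegative integers. By [8], Theorem 2.5, this is the minimum over $\{\Psi\le\xi\}$ of the rate function for independent uniform balls. The level sets of $D(\cdot\|\mathcal P(\beta))$ are compact and the mean is continuous on them ([8], proof of Lemma A.6). Hence the minimum is attained, and it is lower semicontinuous in $\xi$.

**THEOREM 2.1 (Universal upper bound).** *Fix $I\ge0$ and $\theta\in(0,1)$. There are $\beta_0<\infty$ and, for each $\beta\ge\beta_0$, a constant $c_\beta>0$ with the following property. For every $n$, every reversible chain on $n$ cells, and every $\xi$ with $\xi_I\le\theta H_I(\beta)$,*
$$\mathbb P(\Psi\le\xi)\le18r^2\chi\,\exp\{-nJ(\beta,\xi)-c_\beta\operatorname{tr}P^2\}.$$

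**THEOREM 2.2 (Lower bound for regular graphs).** *Consider simple random walks, with arbitrary initial vertices, on connected $d_n$-regular graphs with $n$ vertices, where $d_n\to\infty$. For every $\beta>I+1$ and every $\xi$,*
$$\liminf_{n\to\infty}\frac1n\log\mathbb P(\Psi\le\xi)\ge-J(\beta,\xi).$$

Call $\Omega\subset[0,\infty)^{I+1}$ *decreasing* if $0\le\xi'\le\xi\in\Omega$ implies $\xi'\in\Omega$.

**COROLLARY 2.3 (The extremal rate).** *Let $\beta\ge\beta_0(I,\theta)$, and let $\Omega$ be a nonempty decreasing subset of $\{\xi:\xi_I\le\theta H_I(\beta)\}$. Then*
$$\lim_{n\to\infty}\frac1n\log\max_{G,x}\mathbb P_{G,x}(\Psi\in\Omega)=-\inf_{\xi\in\Omega}J(\beta,\xi),$$
*where the maximum is over simple random walks on graphs $G$ with $n$ vertices and over initial vertices $x$. Every sequence of graphs attaining this rate has $\operatorname{tr}P^2=o(n)$. A sequence of regular graphs attains it if and only if the degrees tend to infinity.*

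PROOF. The vector $\Psi$ takes at most $(n+1)^{I+1}$ values. Applying Theorem 2.1 to each value in $\Omega$ gives the upper bound and the condition on the trace. For a $d$-regular graph, $\operatorname{tr}P^2=n/d$. The remaining claims follow from Theorem 2.2, which applies in particular to complete graphs. □

### 2.2. *Characterization of the rate and an inequality for loops.*

For $t\in(0,1]$, let $\mathcal W(I,t)$ be the set of sequences $w$ such that
$$0\le w_0\le\dots\le w_I\le1-t,\qquad w_i=1\quad(i>I).$$
We also write $w(i)$ for $w_i$. For $0<\rho<1$ set
$$\varphi(u)=\sum_iw_i\mathcal P_i(u),\qquad g(w,\rho)=\max_{u\ge0}\Big\{\log\varphi(u)-\frac{1-\rho}{\rho}\,u\Big\}.$$
The next lemma puts (2.1) in dual form. The number $\rho$ is the twist parameter of [8].

**LEMMA 2.4.** *Let $t=(1-\theta)/2$, and let $\beta$ be large in terms of $I$ and $\theta$. Suppose that $\xi$ has positive entries and $\xi_I\le\theta H_I(\beta)$. Then there are $\lambda_0,\dots,\lambda_I\ge0$ and $\rho\in(0,1)$ such that $w_i=\exp(-\sum_{j=i}^I\lambda_j)$ defines an element of $\mathcal W(I,t)$, and*
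$$1-\rho\le\frac{I+1}\beta,\qquad\frac{1-\rho}\rho\ge t\,\mathcal P_I(\beta),\tag{2.2}$$
$$J(\beta,\xi)=\beta\log\rho-g(w,\rho)-\sum_j\lambda_j\xi_j.\tag{2.3}$$

PROOF. Keeping the reference law $\mathcal P(\beta)$ fixed, the minimum in (2.1) is a convex function of the right-hand sides of the constraints. It is finite near $(\beta,\xi)$ and nonincreasing in $\xi$, so it has a subgradient $(\log\rho,-\lambda)$ with $\lambda\ge0$. The minimizer then minimizes the corresponding Lagrangian. With $u=\rho\beta$, this gives $\pi_i=w_i\mathcal P_i(u)/\varphi(u)$ and
$$J(\beta,\xi)=\beta\log\rho-\log\varphi(u)+\beta-u-\sum_j\lambda_j\xi_j.$$

The constraint on the mean reads $\beta-u=u\varphi'(u)/\varphi(u)$. Since
$$0\le u\varphi'(u)=\sum_{i\le I}(w_{i+1}-w_i)(i+1)\mathcal P_{i+1}(u)\le(I+1)\varphi(u),$$
we have $0\le\beta-u\le I+1$. For large $\beta$ it follows that $w_I\mathcal P_I(\beta)\le\pi_I\le\theta H_I(\beta)$, and so $w_I\le1-t$. Also $(1-\rho)/\rho=\varphi'(u)/\varphi(u)\ge t\mathcal P_I(\beta)$. This proves (2.2).

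Finally, $u$ is a critical point of the function maximized in $g(w,\rho)$. The value there is $\log\varphi(u)-(\beta-u)$, which tends to zero as $\beta\to\infty$. There is $u_1=u_1(I,t)$ such that $\varphi$ is concave on $[u_1,\infty)$. On $[0,u_1]$, $\log\varphi$ is bounded above by a negative constant. Hence $u$ is a global maximizer, and (2.3) follows. □

Let $S$ be a symmetric matrix indexed by $V$, with nonnegative entries and operator norm $\|S\|<1$. Take a Poisson process on the finite sequences $(v_1,\dots,v_k)$, $k\ge1$, with intensity
$$\frac1{2k}S_{v_1v_2}S_{v_2v_3}\cdots S_{v_kv_1}.$$
This is the loop soup of intensity $1/2$; see [13]. Let $\mathcal N_v$ be the total number of occurrences of $v$ in its loops.

**THEOREM 2.5 (Occupancy of loops).** *Fix $I$ and $t$. There are $\rho_0<1$ and a function $c(\rho)>0$, bounded away from zero on compact subsets of $[\rho_0,1)$, such that*
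$$\mathbb E\prod_vw(\mathcal N_v)\le\exp\{n\,g(w,\rho)-c(\rho)\operatorname{tr}S^2\}$$
*whenever $w\in\mathcal W(I,t)$, $\rho\in[\rho_0,1)$ and $\|S\|\le\rho$.*

The following heuristic explains the exponent. If $S$ is positive semidefinite, the $\mathcal N_v$ are conditionally independent Poisson variables with means $\zeta_v^2/2$, where $\zeta$ is Gaussian with covariance at most $\rho/(1-\rho)$ times the identity. Producing means $u_v$ costs at least $\rho^{-1}(1-\rho)\sum u_v$ and earns $\sum\log\varphi(u_v)$. This suggests the bound $ng(w,\rho)$. A proof must account for the fluctuations of $\zeta$ and for the negative eigenvalues of $S$, both of which can contribute terms of order $n$.

## 3. Proofs of Theorems 2.1 and 2.5

### 3.1. *From loops to the chain.*

We first deduce Theorem 2.1 from Theorem 2.5. The matrix $S^0_{uv}=(\mu_u/\mu_v)^{1/2}P_{uv}$ is symmetric and has norm one. The vectors $a=\chi^{-1}\nu/\sqrt\mu$ and $b=\sqrt\mu$ have unit length. Define
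$$S=\rho\Big[\Big(1-\frac1r\Big)S^0+\frac1{2r}(ab^{\mathsf T}+ba^{\mathsf T})\Big].$$
Then $\|S\|\le\rho$. The probability of a trajectory $(v_1,\dots,v_r)$ is $\chi a_{v_1}b_{v_r}\prod_{j<r}S^0_{v_jv_{j+1}}$. Hence its intensity as a loop is at least
$$\frac{\rho^r}{4er^2\chi}\,\mathbb P(X_1=v_1,\dots,X_r=v_r).$$

The loops of length $r$ have total intensity $\operatorname{tr}S^r/(2r)\le1/2$, because $r\ge n$. Restrict to the event that there is exactly one such loop. Since $w$ is nondecreasing, the other loops may be discarded, and we obtain
$$\mathbb E\prod_vw(N_v)\le4e^{3/2}r^2\chi\,\rho^{-r}\,\mathbb E\prod_vw(\mathcal N_v).\tag{3.1}$$

Suppose that $\xi$ has positive entries, and take $w$ and $\rho$ from Lemma 2.4. For large $\beta$, (2.2) places $\rho$ in a compact subset of $[\rho_0,1)$ that does not depend on $\xi$. Comparing entries also gives $\operatorname{tr}S^2\ge\frac14\operatorname{tr}P^2$. On the event $\{\Psi\le\xi\}$,
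$$\prod_vw(N_v)=\exp\Big(-n\sum_j\lambda_j\Psi_j\Big)\ge\exp\Big(-n\sum_j\lambda_j\xi_j\Big).$$
The desired bound follows from Markov's inequality, (3.1), Theorem 2.5 and (2.3), since $4e^{3/2}<18$.

For general $\xi$, apply this result with $(1+\theta)/2$ in place of $\theta$ to positive vectors decreasing to $\xi$, and use lower semicontinuity. □

The rest of this section proves Theorem 2.5. Here and in the Appendix, constants depend only on $I$ and $t$ unless otherwise stated.

### 3.2. *A complex Gaussian representation.*

Let $K=S(\mathrm{Id}-S)^{-1}$, with positive and negative parts $K^\pm$. Its eigenvalues lie in $(-1/2,\rho/(1-\rho)]$. For $y\in[0,1]^V$ and $Y=\operatorname{diag}(y)$, the exponential formula for Poisson processes gives
$$\mathbb E\prod_v(1-y_v)^{\mathcal N_v}=\exp\sum_{k\ge1}\frac{\operatorname{tr}((\mathrm{Id}-Y)S)^k-\operatorname{tr}S^k}{2k}=\det(\mathrm{Id}+YK)^{-1/2}.\tag{3.2}$$

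Let $\zeta$ be the image of a standard real Gaussian vector under $K^{1/2}=(K^+)^{1/2}+\mathrm i(K^-)^{1/2}$. Its real and imaginary parts are independent, with covariances $K^+$ and $K^-$. The real part of $\mathrm{Id}+K^{1/2}YK^{1/2}$ is at least $\frac12\mathrm{Id}$. Thus $\mathbb E\exp(-\frac12\sum y_v\zeta_v^2)$ converges absolutely and is analytic near $[0,1]^V$, and its square is $\det(\mathrm{Id}+YK)^{-1}$. By continuity from $y=0$, it equals (3.2).

Given $V'\subset V$, differentiate this identity at the point with $y_v=1$ on $V'$ and $y_v=0$ elsewhere. We find
$$\mathbb P(\mathcal N_v=k_v\text{ for }v\in V')=\mathbb E\prod_{v\in V'}\mathcal P_{k_v}(\zeta_v^2/2).\tag{3.3}$$

### 3.3. *Separation of the modes.*

Using the spectral calculus, write $K=K_1+K_2-K_3$, where
$$K_1=(K-2)^+,\qquad K_2=\min(K^+,2),\qquad K_3=K^-.$$
In law, $\zeta=Z+A+\mathrm iB$, where $Z,A,B$ are independent centered Gaussian vectors with covariances $K_1,K_2,K_3$. Put $\delta_v=(K_2-K_3)_{vv}\le2$. We claim that
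$$(K_2+K_3)_{vv}^2\le(K_2^2+K_3^2)_{vv}\le4\delta_v,\qquad(K_3)_{vv}\le\tfrac14,\qquad\sum_v\delta_v\ge\tfrac1{16}\operatorname{tr}S^2.\tag{3.4}$$

To see this, let $s\in(-1,1)$, $k=s/(1-s)$ and $m=\min(k,2)$. If $k\le2$, then $m-s=k^2/(1+k)$, and if $k>2$, then $m-s\ge1$. In both cases $m-s\ge m^2/4$. Also $k^-\le(1-s)/4$ and $|m|\ge|s|/2$. Now integrate against the spectral measure of $S$ at $v$, whose mean is $S_{vv}\ge0$. The first inequality in (3.4) is the Cauchy–Schwarz inequality.

Define $f(z)=\varphi(z^2/2)$ for $z\in\mathbb C$. On the real line set
$$L=\log f,\qquad Q(a)=\max_{x\in\mathbb R}\Big\{L(x)-\frac{(x-a)^2}4\Big\}.$$
Given constants $\varepsilon>0$, $t_1\in(0,t]$ and $c_0>0$, let
$$f_v(z)=\begin{cases}f(z),&\delta_v\le\varepsilon,\\1-t_1e^{-z^2/2},&\delta_v>\varepsilon,\end{cases}\qquad\qquad F=\max(Q,-c_0).$$
The second choice of $f_v$ corresponds to the weights $(1-t_1,1,1,\dots)$, which dominate $w$. Both weight sequences differ from 1 in finitely many places, so (3.3) yields
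$$\mathbb E\prod_vw(\mathcal N_v)\le\mathbb E\prod_vf_v(\zeta_v)\le\mathbb E\prod_v|f_v(Z_v+A_v+\mathrm iB_v)|.\tag{3.5}$$

The following two lemmas are proved in the Appendix.

**LEMMA 3.1 (Fast modes).** *The constants $\varepsilon,t_1,c_0$ and a constant $c_1>0$ can be chosen so that, for all $a\in\mathbb R^V$,*
$$\log\mathbb E\prod_v|f_v(a_v+A_v+\mathrm iB_v)|\le\sum_vF_v(a_v),\qquad F_v(x):=F(x)-c_1\delta_ve^{-x^2}.$$

Put $T=\rho/(1-\rho)-2$ and $g=g(w,\rho)$. As $\rho\uparrow1$ we have $T\to\infty$ and $g\to0$, uniformly in $w$. For large $T$, therefore,
$$g=\max_x\Big\{L(x)-\frac{x^2}{2(T+2)}\Big\}=\max_a\Big\{Q(a)-\frac{a^2}{2T}\Big\}=\max_a\Big\{F(a)-\frac{a^2}{2T}\Big\}.$$
Consequently the function $\mathcal D(a)=a^2/2-TF(a)+Tg$ is nonnegative, with minimum zero.

**LEMMA 3.2 (Slow modes).** *There is $c_2>0$ such that, for all large $T$ and all $q\ge1/(2T)$,*
$$\mathcal I(q):=\sqrt{\frac q{2\pi}}\int_{\mathbb R}e^{-q\mathcal D(a)}\,da\le1-\frac{c_2}{\sqrt T}.$$

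### 3.4. *Completion of the proof.*

We use the following Gaussian Brascamp–Lieb inequality ([5], Theorem 1). If $Z$ is centered Gaussian with covariance $\Sigma\le\operatorname{diag}(p_v\Sigma_{vv})$, then
$$\mathbb E\prod_v\phi_v(Z_v)\le\prod_v\big(\mathbb E\,\phi_v(Z_v)^{p_v}\big)^{1/p_v}$$
for nonnegative measurable $\phi_v$. Since $K_1\le T\,\mathrm{Id}$, we may take $p_v=Tq_v$, where $q_v=1/(K_1)_{vv}\ge1/T$. Coordinates of variance zero are set aside.

Let $\eta=c_2/\sqrt T$, and take $T$ so large that $\eta\le1/2$ and $g\ge-1$. We have $\mathcal D(a)\ge(a^2/2-T)^+$ and $\delta_v\le2$. Hence there is $c'(T)>0$, locally bounded away from zero, such that
$$\eta\mathcal D(a)+Tc_1\delta_ve^{-a^2}\ge Tc'(T)\delta_v\qquad\text{for all }a.\tag{3.6}$$
By (3.6) and Lemma 3.2,
$$\begin{aligned}\mathbb Ee^{p_vF_v(Z_v)}&=e^{p_vg}\sqrt{\frac{q_v}{2\pi}}\int\exp\{-q_v[\mathcal D(a)+Tc_1\delta_ve^{-a^2}]\}\,da\\&\le e^{p_v(g-c'(T)\delta_v)}\,\frac{\mathcal I((1-\eta)q_v)}{\sqrt{1-\eta}}\le e^{p_v(g-c'(T)\delta_v)}.\end{aligned}$$
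If $Z_v=0$ almost surely, (3.6) gives $F_v(0)\le g-c'(T)\delta_v$ directly.

Now condition on $Z$ in (3.5), apply Lemma 3.1, and then apply the Brascamp–Lieb inequality. The result is
$$\log\mathbb E\prod_vw(\mathcal N_v)\le ng-c'(T)\sum_v\delta_v.$$
Theorem 2.5 follows from (3.4). □

## 4. Proof of Theorem 2.2

We count systems of short walks by means of a permanent, and then join them into one trajectory. Permanents are used in a related way to construct tours of regular graphs in [14]. We need the theorem of Egorychev [9] and Falikman [10] that a doubly stochastic matrix of order $m$ has permanent at least $m!/m^m\ge e^{-m}$.

Fix $\eta>0$. Mix the minimizer in (2.1) with a small multiple of the point mass at $I+1$, and move all mass above a large level to $I+1$. This produces a finitely supported law $\pi$, with mean $b\in(0,\beta)$, such that each sum $\sum_{i\le j}\pi_i$, $j\le I$, is either zero or less than $\xi_j$, and
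$$D(\pi\|\mathcal P(b))\le D(\pi\|\mathcal P(\beta))\le J(\beta,\xi)+\eta.$$
Write $d=d_n$ and $\ell=\lceil(\log d)^2\rceil$, so that $(n/\ell)\log d=o(n)$. Implied constants may depend on $\pi$.

*Tokens.* Let $k_v$ be independent with law $\pi$. Place $k_v$ labeled tokens at $v$, and let $s=\sum k_v$. Give each token an independent uniform level in $\{1,\dots,\ell\}$. Call a vertex *balanced* if, for every level, the number of tokens of that level on its neighbors lies in $[(1-1/\ell)bd/\ell,\ (1+1/\ell)bd/\ell]$. By Chebyshev's inequality, a vertex is unbalanced with probability $O(\ell^5/d)$. With probability tending to one, therefore:

1. the empirical law of $k$ is within $n^{-1/3}$ of $\pi$ in each coordinate;
2. at most $2bn/\ell$ tokens have level $\ell$, and at most $n/\ell^2$ vertices are unbalanced.

Call a possible value of $k$ *typical* if it satisfies the first condition and at least half of its $\ell^s$ level assignments satisfy the second. There are $\exp\{-n\sum\pi_i\log\pi_i+o(n)\}$ typical vectors. For large $n$, each has cumulative occupancy vector at most $\xi$, and each has $s=bn+O(n^{2/3})$.

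*Counting paths.* Fix a typical $k$ and an assignment satisfying the second condition. Define a matrix $M$ indexed by tokens. Set $M_{xy}=\ell^2/((\ell+1)bd)$ if $x$ and $y$ lie on adjacent balanced vertices and the level of $y$ is one more than that of $x$. Set $M_{xy}=0$ otherwise.

All row and column sums are at most one. The sum of all entries is $s-O(n/\ell)$, because excluding an unbalanced vertex removes mass $O(\ell)$. Multiply $M$ by a scalar at most one so that this sum equals $s-\Delta$, where $\Delta=\lceil Cn/\ell\rceil$ for a fixed large $C$.

Add $\Delta$ rows and $\Delta$ columns, with a zero block in the corner. Divide the deficiency of each old row equally among the new columns, and treat the old columns in the same way. The new matrix is doubly stochastic. A nonzero term of its permanent uses exactly $s-\Delta$ entries of $M$. Given those entries, the possible completions have total weight at most $(\Delta!)^2\Delta^{-2\Delta}\le1$. Thus $M$ has at least
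$$e^{-s-\Delta}(bd/\ell)^{s-\Delta}$$
sets of $s-\Delta$ nonzero entries in distinct rows and columns. Since levels increase along entries, each such set partitions the tokens into $\Delta$ directed paths.

A given partition into paths is compatible with at most $\ell^\Delta$ level assignments. Summing over assignments, we obtain at least $\frac12e^{-s-\Delta}(bd)^{s-\Delta}$ partitions. Forgetting the labels of the tokens gives a multiset of $\Delta$ walks in the graph, and each multiset arises at most $\prod k_v!$ times. Summing over typical $k$, we find at least
$$d^{\,bn}\exp\{-nD(\pi\|\mathcal P(b))-o(n)\}\tag{4.1}$$
multisets of $\Delta$ walks whose combined visit counts form a typical vector.

*Joining the paths.* A maximal set of vertices at mutual distance at least three has at most $n/d$ elements, and every vertex is within distance two of it. By connectedness, this set lies in a tree with at most $5n/d$ edges. Given one of our multisets, enlarge the tree to contain the initial vertex and all endpoints of the $\Delta$ walks. It then has $O(n/\ell)$ edges.

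Regard each walk as an extra edge between its endpoints. Doubling a suitable set of tree edges makes all degrees even, so there is an Euler circuit from the initial vertex. After each of the $\Delta$ walks insert a step to a neighbor and back, so that the walks occupy disjoint time intervals. Extend all resulting trajectories to a common length $s_0=bn+O(n/\ell)$, which is less than $r$ for large $n$.

Each trajectory has probability $d^{-s_0}$. It visits every $v$ at least $k_v$ times, and so forces $\Psi\le\xi$. The multiset can be recovered from the trajectory by specifying the first time, last time and orientation of each walk, for which there are at most $\binom r\Delta^22^\Delta=e^{o(n)}$ choices. By (4.1),
$$\mathbb P(\Psi\le\xi)\ge\exp\{-n(J(\beta,\xi)+\eta)-o(n)\}.$$
Let $\eta\downarrow0$. □

## 5. Examples and extensions

### 5.1. *The classical occupancy problem.*

Take $I=0$ and $\xi=0$. The minimizer in (2.1) is a Poisson law conditioned to be positive. For all $\beta$ above an absolute constant, Corollary 2.3 gives
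$$\lim_{n\to\infty}-\frac1n\log\max_{G,x}\mathbb P_{G,x}\big(\{X_1,\dots,X_{\lfloor\beta n\rfloor}\}=V\big)=\beta(1-\rho)+(\beta-1)\log\rho,$$
where $\rho\in(0,1)$ solves $\rho=1-e^{-\rho\beta}$. This is the optimal constant in Benjamini's conjecture, and it answers the question in [7] for these $\beta$. Complete graphs attain it, and so do hypercubes.

Theorem 2.1 also allows $\beta$ to grow with $n$. Since $J(\beta,0)\ge-\log(1-e^{-\beta})\ge e^{-\beta}$, the probability of covering within
$$n\log n-n\log\log n-2n$$
steps is $O(n^{-3})$. The bound is uniform over all graphs and initial vertices, and over all stationary reversible chains. In particular, Feige's lower bound [11] holds with high probability.

### 5.2. *The overflow problem.*

Let each cell have capacity $I+1$. The number of balls that overflow is
$$r-(I+1)n+n\sum_{j\le I}\Psi_j.$$
An unusually small overflow is therefore an event $\{\sum_j\Psi_j\le z\}$. Suppose that $0\le z\le\theta\sum_jH_j(\beta)$ with $\theta<1$. Since $\sum_jH_j(\beta)\sim H_I(\beta)$, Corollary 2.3 applies for large $\beta$. The extremal exponent is the minimum of $D(\pi\|\mathcal P(\beta))$ over laws of mean $\beta$ with $\sum_i(I+1-i)^+\pi_i\le z$. This is the minimization treated in [8], Section 4.2.

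### 5.3. *Partial and multiple coupon collection.*

The event $\{\Psi_I\le z\}$ says that all but $zn$ vertices have been visited more than $I$ times. For $z\le\theta H_I(\beta)$ and $\beta\ge\beta_0$, its extremal exponent is the partial collection exponent of [8], Section 4.3, with empty initial conditions. The case $z=0$ is the Dixie cup problem of completing $I+1$ collections.

### 5.4. *Limitations and possible extensions.*

Some restriction on $\beta$ is necessary. A path started at one end is covered by $n$ balls with probability at least $2^{-n}$, whereas for $I=0$ we have $J(\beta,0)\to1$ as $\beta\downarrow1$. A directed cycle shows that reversibility is needed, and a weighted path with a drift shows that $\chi$ cannot be omitted.

We have not determined the least admissible $\beta_0$, nor the extremal rate below it. We also do not know whether $\beta_0$ can be chosen independently of $\theta$.

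## APPENDIX

**Analysis of the one-cell problems.** We prove Lemmas 3.1 and 3.2. All estimates are uniform over the compact set $\mathcal W(I,t)$, and $\mathsf N$ denotes a standard normal variable.

### A.1. *Preliminaries.*

The function $h=1-f$ is $e^{-z^2/2}$ times a polynomial of degree $2I$. The coefficients are bounded, and the leading one is positive and bounded away from zero. As $x\to\infty$,
$$h(x)\asymp x^{2I}e^{-x^2/2},\qquad h'(x)\sim-xh(x),\qquad h''(x)\sim x^2h(x).\tag{A.1}$$

The function $L$ is even and increasing on $[0,\infty)$. For $a\ge0$, the maximizer $x$ in the definition of $Q(a)$ can therefore be taken to satisfy $x\ge a$. It follows that $Q$ is even and nondecreasing on $[0,\infty)$. Since $f(x)\le1-te^{-x^2/2}$, $Q$ is bounded above by a negative constant on each compact set.

For large $a$, the maximizer is the unique large root of $x=a+2L'(x)$. Then $Q'(a)=L'(x)$ and $Q''(a)=L''(x)/(1-2L''(x))$, so that
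$$Q(a)\sim-h(a),\qquad Q'(a)\sim ah(a),\qquad Q''(a)\sim-a^2h(a).\tag{A.2}$$

If $\operatorname{Im}z=b$, then $|z^2/2|-\operatorname{Re}(z^2/2)=b^2$. The series for $\varphi$ and the form of $h$ give
$$|f(z)|\le e^{b^2}f(|z|)<e^{b^2},\qquad|h(z)|\le Ce^{0.6b^2}.\tag{A.3}$$
For $\omega\in\mathbb C$ write $\|\omega\|^2=\frac14(\operatorname{Re}\omega)^2+(\operatorname{Im}\omega)^2$. By (A.3), for real $x$ and complex $\Xi,\omega$,
$$\log|f(x+\Xi+\omega)|\le C+3|\Xi|^2+\tfrac34\|\omega\|^2.\tag{A.4}$$

### A.2. *Reduction to a control problem.*

Define the spectral projections
$$\Pi_s=\mathbf 1\{K_2>2-s\}\quad(0\le s\le2),\qquad\Pi_s=\mathbf 1\{K_3>\tfrac52-s\}\quad(2<s\le\tfrac52).$$
If $W$ is a standard Brownian motion in $\mathbb R^V$, we may take $A=\int_0^2\Pi_s\,dW_s$ and $B=\int_2^{5/2}\Pi_s\,dW_s$.

We use Föllmer's theorem ([12], Theorem 2). Under any probability measure absolutely continuous with respect to Wiener measure, the coordinate process is a Brownian motion plus an adapted drift $\int u_s\,ds$, and the relative entropy is $\frac12\mathbb E\int|u_s|^2ds$.

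Apply this to the measure with density proportional to $\prod_v|f_v(a_v+A_v+\mathrm iB_v)|$. (If the product vanishes almost surely, there is nothing to prove.) By (A.3) the density is in $L^{3/2}$, so the entropy is finite. Replacing $u_s$ by $\Pi_su_s$ leaves its effect on $A$ and $B$ unchanged and does not increase its cost. We obtain
$$\log\mathbb E\prod_v|f_v(a_v+A_v+\mathrm iB_v)|\le\sum_v\mathcal V_v,$$
$$\mathcal V_v=\mathbb E\Big[\log|f_v(a_v+A_v+U_v+\mathrm i(B_v+Y_v))|-\frac12\int_0^{5/2}u_v(s)^2ds\Big].$$
Here $U_v=\int_0^2u_v$ and $Y_v=\int_2^{5/2}u_v$, and $A,B$ are now built from the new Brownian motion.

Fix $v$ and drop it from the notation, except in $f_v$. Write $\Xi=A+\mathrm iB$ and $\tau=\mathbb EB^2$. Then $B$ is independent of $(A,U)$, and by (3.4),
$$\tau\le\tfrac14,\qquad\mathbb E\Xi^2=\delta,\qquad\mathbb E|\Xi|^2\le2\sqrt\delta,\qquad\mathbb E|\Xi|^4\le12\delta.\tag{A.5}$$

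For any adapted, square integrable scalar control $\tilde u$, put $\omega=\int_0^2\tilde u+\mathrm i\int_2^{5/2}\tilde u$ and $\mathcal C=\frac12\mathbb E\int\tilde u^2$. Then
$$\mathbb E\|\omega\|^2\le\mathcal C,\qquad|\mathbb E\operatorname{Re}(\Xi\omega)|\le2\sqrt{\delta\mathcal C}.\tag{A.6}$$
The first bound is the Cauchy–Schwarz inequality. For the second, let $A(s)$ and $B(s)$ be the stochastic integrals stopped at time $s$. By the martingale property,
$$\mathbb E\operatorname{Re}(\Xi\omega)=\mathbb E\int_0^2A(s)\tilde u(s)\,ds-\mathbb E\int_2^{5/2}B(s)\tilde u(s)\,ds.$$
The order in which the modes are revealed gives
$$\int_0^2\mathbb EA(s)^2ds+\int_2^{5/2}\mathbb EB(s)^2ds=\tfrac12(K_2^2+K_3^2)_{vv}\le2\delta,$$
and the Cauchy–Schwarz inequality completes the proof of (A.6).

### A.3. *Cells with small $\delta$.*

The variance of $\Xi$ can be of order $\sqrt\delta$. The main point of the next proof is that every error term is nevertheless of order $\delta$.

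**LEMMA A.1.** *There are $a_0<\infty$ and $\varepsilon_0>0$ such that, if $\delta\le\varepsilon\le\varepsilon_0$ and $|a|\ge a_0$, then $\mathcal V\le Q(a)-\delta e^{-a^2}$.*

PROOF. By symmetry take $a>0$. Let $x$ be the maximizer in $Q(a)$, and put $p=L'(x)$ and $y=e^{-x^2/2}$. Then $x=a+2p$ and $Q(a)=L(x)-p^2$. Define $\omega$ and $\mathcal C$ using $\tilde u=u-p\mathbf 1_{[0,2]}$. Expanding the cost gives
$$\mathcal V-Q(a)=\mathbb E\Lambda+L''(x)\,\mathbb E\operatorname{Re}(\Xi\omega)-\mathcal C,\tag{A.7}$$
where
$$\Lambda=\log|f(x+\Xi+\omega)|-L(x)-p\operatorname{Re}\omega-L''(x)\operatorname{Re}(\Xi\omega).$$

On the disc $|z-x|\le x/8$ we have $\operatorname{Re}z^2\ge3x^2/4$, so $|h(z)|\le Cx^{2I}y^{3/4}$. For large $x$, the functions $L=\log(1-h)$ and $R=L+h$ are analytic there. By Cauchy's estimates,
$$|L^{(j)}(z)|\le y^{2/3},\qquad|R^{(j)}(z)|\le y^{4/3}\qquad(0\le j\le4,\ |z-x|\le x/10).$$
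Put
$$\Theta(\Xi)=h(x)-h(x+\Xi)+\sum_{j=1}^3\frac{R^{(j)}(x)}{j!}\Xi^j.$$
We claim that there is $\gamma\in(0,1/20]$ such that, for large $x$ and all $\Xi,\omega\in\mathbb C$,
$$\Lambda\le\operatorname{Re}\Theta(\Xi)+\tfrac78\|\omega\|^2+Cy^{4/3}|\Xi|^4+Ce^{|\Xi|^2}\mathbf 1\{|\Xi|>\gamma x\}.\tag{A.8}$$

If $|\Xi|\le\gamma x$ and $|\omega|\le x/20$, expand first in $\omega$ and then in $\Xi$. This gives
$$\Lambda\le\operatorname{Re}\Theta(\Xi)+y^{4/3}|\Xi|^4+y^{2/3}\big(|\Xi|^2|\omega|+|\omega|^2\big).$$
Since $|\omega|\le2\|\omega\|$ and $y^{2/3}|\Xi|^2|\omega|\le\frac14\|\omega\|^2+4y^{4/3}|\Xi|^4$, (A.8) follows.

In the other cases use (A.4), which gives
$$\Lambda\le C_1(1+|\Xi|^2)+\tfrac{13}{16}\|\omega\|^2$$
with $C_1$ independent of $\gamma$. If $|\Xi|\le\gamma x$ and $|\omega|>x/20$, then $|\Theta(\Xi)|\le1$. Moreover $\frac1{16}\|\omega\|^2\ge1+C_1(1+\gamma^2x^2)$ when $\gamma$ is small and $x$ is large. If $|\Xi|>\gamma x$, then $|\Theta(\Xi)|+C_1(1+|\Xi|^2)\le Ce^{|\Xi|^2}$ by (A.3). This proves (A.8).

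We now take expectations. In law, $\Xi$ is $\sqrt\delta\,\mathsf N$ plus an independent rotation invariant complex Gaussian. By the mean value property, with integrability supplied by (A.3),
$$\mathbb Eh(x+\Xi)-h(x)=\mathbb Eh(x+\sqrt\delta\,\mathsf N)-h(x)=\frac12\int_0^\delta\mathbb Eh''(x+\sqrt s\,\mathsf N)\,ds.$$
By (A.1), $h''$ is bounded, is nonnegative on $[x/2,\infty)$, and is at least $cx^2y$ on $[x-1,x]$. For $s\le1/8$ and large $x$, the integrand is therefore at least $cx^2y/3-Cy^2\ge2y$. The odd moments of $\Xi$ vanish, so
$$\mathbb E\operatorname{Re}\Theta(\Xi)\le-\delta y+\delta y^{4/3}.$$

If $\delta=0$, the last term of (A.8) vanishes. Otherwise let $\sigma=\mathbb E|\Xi|^2\le2\sqrt\delta$, and note that $\mathbb Ee^{|\Xi|^2/(4\sigma)}\le2$. For small $\varepsilon_0$ and $x\ge1$,
$$\mathbb E\big[e^{|\Xi|^2};|\Xi|>\gamma x\big]\le2e^{-\gamma^2x^2/(8\sigma)}\le\delta y^2.$$
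Combining these bounds with (A.5)–(A.8), we get
$$\mathcal V-Q(a)\le-\delta y+C\delta y^{4/3}+2y^{2/3}\sqrt{\delta\mathcal C}-\mathcal C/8\le-\delta y+C'\delta y^{4/3}.$$
For large $a$ the right-hand side is at most $-\delta y/2\le-\delta e^{-a^2}$. □

**LEMMA A.2.** *There are $\varepsilon\in(0,\varepsilon_0]$ and $c>0$ such that $\mathcal V\le-c$ whenever $\delta\le\varepsilon$ and $|a|\le a_0$.*

PROOF. Let $M(z)$ be the supremum of $\log|f(z+\omega)|-\|\omega\|^2$ over $\omega\in\mathbb C$ and $w\in\mathcal W(I,t)$. By (A.4) and compactness it is finite and attained. The function $M(z)+\|z\|^2$ is convex, so $M$ is continuous. The strict inequality in (A.3) shows that $M<0$ on the real line.

Together with (A.4), these facts give $M(a+\Xi)\le-2c+C|\Xi|^2$ for $|a|\le a_0$ and all $\Xi$. By (A.5) and (A.6),
$$\mathcal V\le\mathbb EM(a+\Xi)\le-2c+2C\sqrt\varepsilon.$$
Take $\varepsilon$ small. □

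### A.4. *The remaining cells.*

**LEMMA A.3.** *If $t_1$ is sufficiently small and $\delta>\varepsilon$, then*
$$\mathcal V\le-\frac{t_1}7\exp\Big(-\frac{a^2}{2(1+\varepsilon)}\Big).$$

PROOF. Put $X=a+A+U$ and $\phi(b)=t_1e^{-(X+\mathrm ib)^2/2}$, so that $f_v(X+\mathrm ib)=1-\phi(b)$. Let $s=\min(|Y|,1)$. Use the mean value inequality and the bound $(|B|+|Y|)^2/2\le\frac98B^2+\frac9{10}Y^2$. For an absolute constant $C$, they give
$$e^{-Y^2}|\phi(B+Y)-\phi(B)|\le Rs,\qquad|\phi(B)|\le R,$$
where now $R=Ct_1(1+|X|)e^{-X^2/2}e^{1.2B^2}$.

Since $\log z\le z-1$ and $s^2/2\le1-e^{-Y^2}\le s$,
$$\begin{aligned}\log|1-\phi(B+Y)|-Y^2&\le e^{-Y^2}|1-\phi(B)|-1+Rs\\&\le|1-\phi(B)|-1+2Rs-s^2/2\\&\le-\operatorname{Re}\phi(B)+4R^{3/2}.\end{aligned}$$
The last step uses $|1-z|-1\le-\operatorname{Re}z+2\min(|z|,|z|^2)$ and $2Rs-s^2/2\le2\min(R,R^2)$.

For $\sigma>-1$ let $k_\sigma(x)=(1+\sigma)^{-1/2}e^{-x^2/(2(1+\sigma))}$. The variable $B$ is independent of $X$ and has variance $\tau\le1/4$. Therefore
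$$\mathbb E[\phi(B)\mid X]=t_1k_{-\tau}(X),\qquad\mathbb E[R^{3/2}\mid X]\le Ct_1^{3/2}e^{-2X^2/3}\le Ct_1^{3/2}k_{-\tau}(X).$$
For small $t_1\le\min(t,1/2)$, (A.6) now yields
$$\mathcal V\le-\mathbb E\Big[\frac{t_1}2k_{-\tau}(a+A+U)+\frac{U^2}4\Big].$$
The function $\sqrt{k_{-\tau}}$ has Lipschitz constant at most one, so $k_{-\tau}(x)\le2k_{-\tau}(x+U)+2U^2$. Hence
$$\mathcal V\le-\frac{t_1}4\,\mathbb Ek_{-\tau}(a+A)=-\frac{t_1}4k_\delta(a).$$
The lemma follows because $\varepsilon<\delta\le2$ and $4\sqrt3<7$. □

PROOF OF LEMMA 3.1. We must show that $\mathcal V\le F(a)-c_1\delta e^{-a^2}$ in each case. Lemma A.1 already has this form.

By (A.1) and (A.2), half of the bound in Lemma A.3 is at most $Q(a)$ for large $|a|$. On the remaining compact set it is at most $-c_0$, if $c_0$ is small. Half of the bound in Lemma A.2 is also at most $-c_0$ for small $c_0$. In both cases the other half is at most $-c_1\delta e^{-a^2}$ for small $c_1$, because $\delta\le2$. □

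### A.5. *Proof of Lemma 3.2.*

Let $a_*\ge0$ be a zero of $\mathcal D$. Since $F(a_*)\ge g$ and $g\to0$, we have $a_*\to\infty$ as $T\to\infty$. The equation $TQ'(a_*)=a_*$ and (A.2) show that $Th(a_*)\to1$. For large $T$, therefore,
$$-Tg=\frac{a_*^2}2+1+o(1)\le a_*^2,\qquad T\ge e^{a_*^2/4},\qquad T|F(a_*/2)|\ge e^{a_*^2/4}.\tag{A.9}$$
Put $m=a_*\sqrt q$. Then
$$\mathcal I(q)=e^{-qTg}\,\mathbb Ee^{qTF(\mathsf N/\sqrt q)}\le e^{m^2}\,\mathbb Ee^{qTF(\mathsf N/\sqrt q)}.$$

*Small $m$.* Fix a constant $c'\in(0,1]$ with $|F(1)|\ge2c'$. Suppose that $qT|F(b)|\ge c'$ and $0<b\sqrt q\le1$. Since $F$ is negative, even and nondecreasing on $[0,\infty)$, considering the event $\{|\mathsf N|\le b\sqrt q\}$ gives
$$\log\mathcal I(q)\le m^2-c_3b\sqrt q$$
for a constant $c_3\in(0,1]$.

If $m\le c_3/(2a_*)$, take $b=1$, which is allowed because $qT\ge1/2$. If $c_3/(2a_*)<m\le c_3/4$, then $q\ge c_3^2/(4a_*^4)$, and (A.9) allows $b=a_*/2$. In both cases
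$$\log\mathcal I(q)\le-\frac{c_3\sqrt q}2\le-\frac{c_3}{2\sqrt{2T}},$$
which is a bound of the required form.

*The case $m>c_3/4$.* Fix $a_1$ so large that, on $[a_1,\infty)$, we have $F=Q$ and $-Q''(a)\ge a^2h(a)/2$, and $a^2h(a)$ is decreasing. Put $\bar a=a_*+1/a_*$. Then $\mathcal D''\ge1$ on $[a_1,\infty)$. Since $Th(\bar a)\to e^{-1}$, we also have $\mathcal D''\ge ca_*^2$ on $[a_1,\bar a]$. On $[0,a_1]$, (A.9) gives $\mathcal D\ge T|F(a_1)|-a_*^2\ge a_*^4$.

As $\mathcal D(a_*)=\mathcal D'(a_*)=0$, it follows, with a smaller $c$, that
$$\mathcal D(a)\ge ca_*^2(a-a_*)^2\quad(0\le a\le\bar a),\qquad\mathcal D(\bar a+s)\ge ca_*s+\frac{s^2}2\quad(s\ge0).$$
The function $\mathcal D$ is even, so integration gives
$$\mathcal I(q)\le\frac C{a_*}+\mathbb Ee^{-cm|\mathsf N|}\le\frac C{a_*}+\mathbb Ee^{-cc_3|\mathsf N|/4}.$$
For large $T$ this is at most a constant less than one. □
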